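\documentclass[a4paper,12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\mult}{\operatorname{mult}}

\title[Hyper-bitangent Curves: Fiber Components and Optimal Bounds]{Hyper-bitangent Curves on Hirzebruch Surfaces: Fiber Components and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a three-component curve with normal crossings on a Hirzebruch surface, with $K+B$ big. W.~Chen proved that only finitely many curves are hyper-bitangent to $B$ when no component is a fiber or the negative section. We allow fibers and prove effective finiteness outside three configurations, in each of which finiteness can fail. In Chen's setting we obtain the sharp bound $4|N|$, where $N$ is the set of crossings of the components. On an arbitrary surface, for components of positive self-intersection that meet pairwise at least twice, we prove a bound that is linear in $|N|$ and the Picard number. This order of growth is optimal.
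\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A curve on a surface of log-general type is expected to have large genus or to meet the boundary often. Lang \cite{Lang} introduced the algebraic exceptional set to collect the curves that violate this expectation. We study it together with a larger set, in which the genus is unrestricted.

\begin{definition}
Let $B$ be a reduced curve on a complex smooth projective surface $S$. Let $D\not\subset B$ be an integral curve, with normalization map $\nu_D$. The points of $\nu_D^{-1}(B)$ are the \emph{places} of $D$ on $B$. We write $\Hyp(B,k)$ for the set of integral curves with at most $k$ places on $B$. The members of $\Hyp(B,2)$ are called \emph{hyper-bitangent} to $B$, and the rational ones form the \emph{algebraic exceptional set} $\mathcal E(B)$.
\end{definition}

\begin{definition}
A reduced curve $B=B_1\cup\dots\cup B_r$ with $r$ irreducible components is an \emph{$rC$-curve} if every point lying on more than one component is an ordinary node of $B$. The set of these points is denoted by $N$. Away from $N$, the components may have arbitrary singularities.
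\end{definition}

The conjectures of Lang and Vojta predict that $\mathcal E(B)$ is finite if $B$ has simple normal crossings and $K_S+B$ is big. For three components in $\PP^2$ this goes back to Corvaja and Zannier \cite{CZ08,CZ13}. The general case is contained in a recent preprint of Guo, Hou and Xie \cite[Thm.~1.2]{GHX}, which builds on work of OpenAI. These results do not control $\Hyp(B,2)$, and we shall see that this set can be infinite under the same hypotheses.

For a $3C$-curve of degree at least four in $\PP^2$, Caporaso and Turchet \cite{CT} proved that $\Hyp(B,2)$ equals $\mathcal E(B)$ and bounded its cardinality. Chen \cite[Thm.~1]{Chen} considered a $3C$-curve on a Hirzebruch surface $\FF_e$ such that $K_{\FF_e}+B$ is big and no component is a fiber or the negative section. He proved that the two sets again coincide and are finite. His bounds are quadratic in $|N|$ in several cases. In one case on $\FF_1$ he deduces finiteness from \cite{CZ13}, without an effective bound.

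Our first aim is to weaken the assumption on the components. Three configurations have to be set aside.

\begin{definition}
A $3C$-curve on a Hirzebruch surface is \emph{special} if, after renumbering, one of the following holds:
\begin{itemize}
\item[(S1)] $B_1$ is the section of negative self-intersection;
\item[(S2)] $B_1$ is a fiber and $B_1\cdot B_2=1$;
\item[(S3)] $B_1$ is a fiber, $B_1\cdot B_2=2$, and $B_2\sim B_3$.
\end{itemize}
\end{definition}

\begin{maintheorem}\label{main1}
Let $B$ be a $3C$-curve on a Hirzebruch surface $S$. Assume that $K_S+B$ is big and that $B$ is not special.
\begin{enumerate}
\item $\Hyp(B,2)$ is finite. The number and the classes of its members are effectively bounded in terms of the classes of the $B_i$.
\item $\Hyp(B,2)=\mathcal E(B)$, unless exactly one component is a fiber.
\item If no component is a fiber, then $|\Hyp(B,2)|\le 4|N|$.
\item If $B$ contains a fiber $F$ and $B_i\cdot F\ne2$ for all $i$, then at most $C|N|$ members of $\Hyp(B,2)$ lie outside $|F|$. Here $C$ is an absolute constant.
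\end{enumerate}
\end{maintheorem}

Each of (S1), (S2) and (S3) occurs for a simple normal crossing curve with $K_S+B$ big and $\Hyp(B,2)$ infinite (Examples \ref{ex:S1}--\ref{ex:S3}). The exception in (2) is also necessary (Example \ref{ex:elliptic}). Part (3) covers the whole range of Chen's theorem, and equality is attained on both $\FF_0$ and $\FF_1$ (Example \ref{ex:sharp}).

Our second aim is to show that a linear bound holds on every surface, for any number of components.

\begin{maintheorem}\label{main2}
For every $r\ge2$ there is an effectively computable constant $c(r)$ with the following property. Let $S$ be a smooth projective surface of Picard number $\rho$. Let $B$ be an $rC$-curve on $S$ with $B_i^2>0$ for all $i$ and $B_i\cdot B_j\ge2$ for all $i\ne j$. Then
\[
|\Hyp(B,r-1)|\le c(r)\,(\rho+|N|).
\]
\end{maintheorem}

The bound involves neither $K_S$ nor the genera of the curves, and it is optimal up to the value of $c(r)$ (Example \ref{ex:linear}). By the Hodge index theorem, the condition $B_i\cdot B_j\ge 2$ is automatic unless $B_i$ and $B_j$ are numerically equivalent with self-intersection one. Three lines in $\PP^2$ show that it cannot be omitted.

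Thm.~\ref{main1} is obtained by combining Thms.~\ref{thm:4N}, \ref{thm:fiber} and \ref{thm:fiberlinear}. Our use of $\delta$-invariants follows \cite{CT} and \cite{Chen}. In the presence of a fiber these invariants no longer bound the class of a hyper-bitangent curve. We then use a logarithmic derivative, as in Mason's treatment of Thue equations over function fields \cite{Mason}, and a gap principle of the kind used in \cite{BS}. The proof of Thm.~\ref{main2} converts curves into vectors with small inner products by means of the Hodge index theorem, and counts them by an argument of Balla \cite{Balla}. For related uses of the index theorem, see \cite{Mumford} and \cite{Xie}.

Two questions remain open here. We do not determine which individual special curves have $\Hyp(B,2)$ finite. Also, when $B$ contains both a fiber and a bisection, our bound is effective but we do not prove a linear one.

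\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} collects facts on branches, Hirzebruch surfaces and Euclidean vectors. Sections~\ref{sec:nofiber} and~\ref{sec:fiber} prove Thm.~\ref{main1} without and with fiber components, respectively. Section~\ref{sec:general} proves Thm.~\ref{main2} and is independent of these two sections. Section~\ref{sec:special} contains the counterexamples.

\subsection*{Notations}
The ground field is $\mathbb C$.
\begin{itemize}
\item By a \emph{node} we always mean a point of $N$. We put $n_{ij}=B_i\cdot B_j$, so that $|N|=\sum_{i<j}n_{ij}$.
\item The \emph{contact} $(D\cdot A)_v$ of a place $v$ of $D$ with a curve $A$ is the order of $\nu_D^*A$ at $v$. We identify $v$ with the corresponding branch of $D$.
\item The geometric and arithmetic genera of $D$ are $g(D)$ and $p_a(D)$. Their difference is the sum of the $\delta$-invariants of $D$.
\item On $\FF_0$, a fiber may belong to either ruling.
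\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Branches at a Node}
Let $A$ and $A'$ be smooth at $p$ and cross transversally there. A branch at $p$ has \emph{type} $(u,w)$ if its contacts with $A$ and $A'$ are $u$ and $w$.

\begin{lemma}\label{lem:branch}
Let $\gamma\neq\gamma^*$ be branches at $p$, of types $(u,w)$ and $(u^*,w^*)$. Then:
\begin{enumerate}
\item $\mult_p(\gamma)=\min\{u,w\}$;
\item $(\gamma\cdot\gamma^*)_p\ge\min\{uw^*,u^*w\}$;
\item $2\delta_\gamma(p)\ge(u-1)(w-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates with $A=\{x=0\}$ and $A'=\{y=0\}$. Then (1) is clear. The Newton polygon of an irreducible germ is a segment, so every monomial $x^iy^j$ in the equation of $\gamma$ satisfies $i/w+j/u\ge1$. Its order along $\gamma^*$ is $iu^*+jw^*\ge\min\{u^*w,uw^*\}$, which gives (2). By \cite[Thm.~2.11]{Chen}, a branch of multiplicity $m$ having contact $b$ with a smooth curve satisfies $2\delta\ge(m-1)(b-1)$. Together with (1), this gives (3).
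\end{proof}

\subsection{Divisors on Hirzebruch Surfaces}
We refer to \cite[Ch.~V, \S2]{Har}. The group $\operatorname{Pic}(\FF_e)$ has a basis $C_1,f$, where $f$ is the fiber class of the ruling $\pi\colon\FF_e\to\PP^1$, and $C_1^2=e$, $C_1\cdot f=1$. For $e\ge1$ the negative section is $C_0\sim C_1-ef$. To a class $D\sim aC_1+lf$ we attach the integers
\[
a(D)=a=D\cdot f,\qquad h(D)=h=ea+2l.
\]
They determine the class, and
\begin{equation}\label{eq:ah}
D\cdot D^*=\tfrac12(ah^*+a^*h),\qquad 2p_a(D)=(a-1)(h-2).
\end{equation}
The nef classes are those with $a,l\ge0$. They are base point free and have $H^1=0$.

An integral curve $D$ that is neither a fiber nor the negative section has $D^2>0$, and we call it \emph{positive}. In this case $a\ge1$ and $l\ge0$, with $l\ge1$ if $e=0$. Intersecting with the fibers through a point $x$, we find
\begin{equation}\label{eq:mult}
\mult_x(D)\le a,\qquad\text{and also}\quad \mult_x(D)\le l\ \text{ if } e=0.
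\end{equation}

\subsection{Vectors with Small Inner Products}
It is classical that $\mathbb R^d$ contains at most $d+1$ vectors with pairwise negative inner products. We also need a variant that tolerates small positive products. The result and its proof are due to Balla \cite{Balla}; we give the argument in the form that we use.

\begin{lemma}\label{lem:balla}
Let $\Lambda\ge1$, and let $u_1,\dots,u_M\in\mathbb R^d$ be unit vectors with $\langle u_i,u_j\rangle\le\Lambda/M$ for $i\ne j$. Then $M\le\max\{6d,17\Lambda^3\}$.
\end{lemma}

\begin{proof}
Assume $M>17\Lambda^3$. Put $g_{ij}=\langle u_i,u_j\rangle$ and $J_i=\{j: g_{ij}<0\}$, and set
\[
\gamma_i=\sum_{j\in J_i}|g_{ij}|,\qquad \sigma_i=\sum_{j\in J_i}g_{ij}^2.
\]
From $\|\sum u_i\|^2\ge0$ we get $\sum\gamma_i\le M+\Lambda M\le2\Lambda M$. Hence the set $I$ of indices with $\gamma_i\le4\Lambda$ has at least $M/2$ elements. For $i\in I$,
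\[
0\le\Bigl\|u_i+\sum_{j\in J_i}|g_{ij}|u_j\Bigr\|^2\le1-\sigma_i+\frac{\Lambda}{M}\gamma_i^2 .
\]
Therefore $\sum_jg_{ij}^2\le1+\sigma_i+\Lambda^2/M\le2+17\Lambda^3/M\le3$. The Gram matrix $G$ of $(u_i)_{i\in I}$ has rank at most $d$, so
$|I|^2=(\operatorname{tr}G)^2\le d\operatorname{tr}(G^2)\le3d|I|$. Thus $M\le6d$.
\end{proof}

\section{Hyper-bitangent Curves without Fiber Components}\label{sec:nofiber}

In this section $B$ is a $3C$-curve on $\FF_e$ with positive components and $K_{\FF_e}+B$ big. A hyper-bitangent fiber meets all three components, so it passes through a node. Hence the number of non-positive members of $\Hyp(B,2)$ is at most
\begin{equation}\label{eq:nonpos}
2|N|\ \text{ if }e=0,\qquad |N|+1\ \text{ if }e\ge1.
\end{equation}

The description of the positive members in Props.~\ref{prop:minimal} and \ref{prop:F1} is due to Chen \cite[Props.~3.1, 3.5, 4.3]{Chen}, and to \cite{CT} when $e=1$ and $B\cap C_0=\emptyset$. We include short proofs.

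\begin{lemma}\label{lem:shape}
Let $D\in\Hyp(B,2)$ satisfy $D\cdot B_i>\mult_x(D)$ for all $i$ and $x$. After renumbering, $D$ has one place at a point $p\in B_1\cap B_2$ and one at a point $q\in B_1\cap B_3$. Their types are $(m_p,D\cdot B_2)$ and $(m_q,D\cdot B_3)$, where $m_p$ and $m_q$ are the multiplicities of $D$. In particular, $D\cdot B_1=m_p+m_q$.
\end{lemma}

\begin{proof}
As $D$ meets all three components, it has a place at a node $p$. By Lem.~\ref{lem:branch}(1), the contact of this place with one of the two components through $p$, say $B_1$, is less than $D\cdot B_1$. So $B_1$ passes through the second place, and so does the component $B_3$ that misses $p$. Now $B_2$ meets $D$ only at $p$, and $B_3$ meets it only at the second point $q$. Lem.~\ref{lem:branch}(1) gives the types.
\end{proof}

Put $H=C_1+f$ if $e=0$, and $H=C_1$ otherwise. Each $B_i-H$ is nef. Hence a positive curve $D$ satisfies $D\cdot B_i\ge D\cdot H$, with equality only if $B_i\sim H$.

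\begin{proposition}\label{prop:minimal}
Let $e\ne1$ and let $D\in\Hyp(B,2)$ be positive. Then Lem.~\ref{lem:shape} applies, $e\in\{0,2\}$, and $D\sim B_1\sim H$.
\end{proposition}

\begin{proof}
By \eqref{eq:mult}, $D\cdot H\ge2\mult_x(D)$ for all $x$. So the lemma applies, and $D\cdot H\le D\cdot B_1=m_p+m_q\le D\cdot H$. Equality forces $B_1\sim H$, $e\in\{0,2\}$, $D\sim aH$ and $m_p=m_q=a$. Then $(a-1)^2=p_a(D)\ge\delta_D(p)+\delta_D(q)\ge a(a-1)$, so $a=1$.
\end{proof}

We regard $\FF_1$ as the blow-up of $\PP^2$ at a point $o$. A positive curve $D\sim aC_1+lf$ has plane degree $d=a+l$ and multiplicity $l$ at $o$. A \emph{line} will mean an integral member of $|C_1|$. Let $d_i$ be the degree of $B_i$, and let $\beta_i<d_i$ be its multiplicity at $o$. Since $K_{\FF_1}+B$ is big, at most two components are lines.

\begin{proposition}\label{prop:F1}
Let $e=1$ and let $D\in\Hyp(B,2)$ have degree $d\ge2$. Then Lem.~\ref{lem:shape} applies, $B_1$ is a line, $m_p+m_q=d$, $l\le1$, and $D$ is rational. Moreover, $m_p=1$ unless $B_2$ is a line, and $m_q=1$ unless $B_3$ is a line.
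\end{proposition}

\begin{proof}
Every multiplicity of $D$ is less than $d$. This follows from \eqref{eq:mult} if $l\ge1$, and it holds for $l=0$ because $D$ is then an integral plane curve. So the lemma applies, and $D\cdot B_1=m_p+m_q<d+a$. Since $D\cdot B_1=(d_1-\beta_1)d+\beta_1a$, the curve $B_1$ is a line and $m_p+m_q=d$.

We have $2p_a(D)=(d-1)(d-2)-l(l-1)$. Subtracting the bounds of Lem.~\ref{lem:branch}(3) at $p$ and $q$, we obtain
\[
2g(D)\le-l(l-1)-(m_p-1)(D\cdot B_2-d)-(m_q-1)(D\cdot B_3-d).
\]
No term on the right is positive, so all of them vanish.
\end{proof}

We now count these curves.

\begin{theorem}\label{thm:4N}
We have $\Hyp(B,2)=\mathcal E(B)$ and $|\mathcal E(B)|\le4|N|$.
\end{theorem}

\begin{proof}
Rationality follows from the two propositions. For the bound we distinguish three cases.

\smallskip\noindent\textbf{Case 1, $e\ne1$.}
Fix the component that plays the role of $B_1$ in Prop.~\ref{prop:minimal}. The corresponding curves have types $(1,n_{12})$ at $p$ and $(1,n_{13})$ at $q$, where $n_{12},n_{13}\ge2$. Any two of them have intersection number $H^2=2$. By Lem.~\ref{lem:branch}(2) they cannot share both nodes, and they cannot share a node of $B_1\cap B_j$ if $n_{1j}\ge3$. So there are at most four of them if $n_{12}=n_{13}=2$, and at most $\max\{n_{12},n_{13}\}$ otherwise. In either case there are at most $n_{12}+n_{13}$. Summing over the three choices of $B_1$ gives $2|N|$, and we add \eqref{eq:nonpos}.

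\smallskip\noindent\textbf{Case 2, $e=1$ and at most one component is a line.}
Every hyper-bitangent line $D$ is tangent at some node to a component of $B$. Suppose not, and let $p\in B_i\cap B_j$ be a node on $D$, with $d_i\ge2$. Then $B_i$ and the third component $B_k$ both pass through the second point of $D\cap B$. Transversality at the two nodes gives $d_j=d_k=1$, a contradiction. Hence there are at most $2|N|$ hyper-bitangent lines.

By Prop.~\ref{prop:F1}, curves of degree $d\ge2$ exist only if one component, say $B_1$, is a line, and then $d=2$. Assume $2\le d_2\le d_3$. The contact of such a conic with $B_j$, for $j=2,3$, is $2d_j-l\beta_j\ge d_j+1$. Two conics have intersection number $4-ll^*$. By Lem.~\ref{lem:branch}(2) they cannot share both nodes. If $d_3\ge3$, two conics with the same value of $l$ cannot even share $q$. So there are at most $2d_3$ conics. Since $n_{23}=d_2d_3-\beta_2\beta_3\ge d_3$, we have $2d_3\le|N|-1$. The total is at most $(|N|+1)+2|N|+(|N|-1)$.

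\smallskip\noindent\textbf{Case 3, $e=1$ and $B_1,B_2$ are lines.}
Put $n=d_3\ge2$, $\beta=\beta_3$ and $\{p\}=B_1\cap B_2$. Then $|N|=2n+1$.

A hyper-bitangent line through $p$ meets $B_3$ in a single point. The discriminant of the projection of the plane curve $B_3$ from $p$ has degree $n(n-1)$, and it vanishes to order at least $n-1$ at such a line. So there are at most $n$ of them. Any other hyper-bitangent line meets $B_3$ only at nodes. Either it is tangent to $B_3$ at one of the $2n$ nodes on $B_3$, or $n=2$ and it is one of the four lines joining $B_1\cap B_3$ to $B_2\cap B_3$.

\begin{claim}
A hyper-bitangent curve of degree $d\ge2$ satisfies $d\le n+l$. Each node on $B_3$ lies on at most one such curve.
\end{claim}

\begin{proof}[Proof of the Claim]
By symmetry, let the node be $q\in B_1\cap B_3$. Choose affine coordinates such that $B_2$ is at infinity, $B_1=\{x=0\}$ and $o=(1,0)$. Let $\Phi(x,y)$ be the equation of $B_3$. We take it monic of degree $n$ in $y$, as we may since $p\notin B_3$.

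By Prop.~\ref{prop:F1}, $m_p=d-1$, so $x$ has degree one on $D$. Since $D$ has a single place at infinity, it is a graph $y=P(x)$, where $P$ is a polynomial of degree $d$. The polynomial $G(x)=\Phi(x,P(x))$ is a constant multiple of $x^c(x-1)^{l\beta}$, where $c=nd-l\beta$. Put
\[
T=x(x-1)^l,\qquad L=TG'/G,\qquad W=LP-nTP'.
\]
Then $L$ is a polynomial of degree at most $l$, and $L(0)\ne0$. At infinity we have $G=P^n(1+O(x^{1-d}))$, hence $G'/G-nP'/P=O(x^{-d})$. It follows that $\deg W\le l+1$.

The branch $y(x)$ of $B_3$ at $q$ satisfies $y-P=O(x^c)$ as $x\to0$. So $Ly-nTy'-W=O(x^c)$. As $y'=-\Phi_x/\Phi_y$, the polynomial
\[
R=(Ly-W)\Phi_y+nT\Phi_x
\]
vanishes on $B_3$ to order at least $c$ at $q$. Its degree is at most $n+l$. Moreover, $R(0,y)=L(0)(y-P(0))\Phi_y(0,y)$ is nonzero at the other points of $B_1\cap B_3$, so $R$ does not vanish identically on $B_3$. B\'ezout's theorem gives $nd-l\beta\le n(n+l)$. Since $l\beta<n$, we get $d\le n+l$.

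Suppose that $y=P^*(x)$ is a second such curve through $q$. Then $P-P^*$ vanishes at $0$ to order at least $\min\{c,c^*\}\ge n+1$. If $l=l^*=1$, it also vanishes at $1$. For $l=l^*$ this contradicts $\deg(P-P^*)\le n+l$. If $l=0$ and $l^*=1$, it forces $d^*=n+1\ge3$. But then $\min\{c,c^*\}\ge2n>n+1$, again a contradiction.
\end{proof}

Altogether there are at most $(2n+2)+3n+2n=7n+2$ curves if $n\ge3$, and at most $20$ if $n=2$. Both numbers are at most $4|N|=8n+4$.
\end{proof}

\begin{example}\label{ex:sharp}
On the quadric $w^2=x^2+y^2+z^2$, take $B=\{xyz=0\}$. Then $|N|=6$. The twelve lines through the nodes are hyper-bitangent. So are the twelve conics cut out by $w=\pm y\pm z$ and by the planes obtained from these by permuting $x,y,z$. This gives $24=4|N|$ curves on $\FF_0$.

In $\PP^2$, take $B=\{xz(y^2-x^2-z^2)=0\}$ and blow up a general point of the conic. Then $|N|=5$, and the following $20=4|N|$ curves on $\FF_1$ are hyper-bitangent:
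\begin{itemize}
\item $C_0$ and the five fibers through the nodes;
\item the four lines joining $[0:\pm1:1]$ to $[1:\pm1:0]$;
\item the six tangent lines $y=\pm z$, $y=\pm x$ and $x=\pm\sqrt{-1}\,z$;
\item the four conics $\pm2yz=x^2+2z^2$ and $\pm2xy=2x^2+z^2$.
\end{itemize}
\end{example}

\section{Hyper-bitangent Curves with Fiber Components}\label{sec:fiber}

Now let $B$ be a non-special $3C$-curve that contains a fiber of $\pi$, with $K_{\FF_e}+B$ big. Write $a_i=a(B_i)$ and $h_i=h(B_i)$. Every horizontal component has $a_i\ge2$, and hence $h_i\ge2$. Let $A$ be the union of the horizontal components, and put $n=a(A)$ and $\eta=h(A)$. Then $A^2=n\eta$, and bigness gives $n\ge3$. We number the components so that
\[
B=F_1\cup F_2\cup B_3\qquad\text{or}\qquad B=F\cup B_2\cup B_3,
\]
according to whether $B$ contains two fibers or one. By \eqref{eq:ah}, a positive curve $D$ with invariants $a,h$ satisfies
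\begin{equation}\label{eq:big}
D\cdot B_i=\tfrac12(a_ih+ah_i)\ge h+a\qquad\text{for every horizontal }B_i.
\end{equation}

\begin{proposition}\label{prop:shapefiber}
A positive curve $D\in\Hyp(B,2)$ is of one of the following two kinds.
\begin{itemize}
\item[(a)] $a=1$. There is a horizontal component $B_i$ that meets $D$ only at nodes, and a node $p$ on a fiber of $B$ with $(D\cdot B_i)_p\ge\frac12D\cdot B_i$. If $B$ contains only one fiber, then $(D\cdot B_i)_p\ge D\cdot B_i-1$.
\item[(b)] $B=F\cup B_2\cup B_3$, and the places of $D$ lie at points $p\in F\cap B_2$ and $q\in F\cap B_3$. Their types are $(m,b)$ and $(m',c)$, where $m+m'=a$, $b=D\cdot B_2$ and $c=D\cdot B_3$. Moreover,
\begin{equation}\label{eq:genusb}
(a-1)(h-2)\ge(a-2)(\min\{b,c\}-1),
\end{equation}
and consequently $h\ge a(a-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $B$ contains two fibers. Then $D$ has exactly one place on each, and the contact with the fiber is $a$. Let $b_1,b_2\ge0$ be the contacts of these places with $B_3$. By Lem.~\ref{lem:branch}(3), \eqref{eq:ah} and \eqref{eq:big},
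\[
(a-1)(h-2)\ge(a-1)(b_1+b_2-2)\ge(a-1)(h+a-2).
\]
Thus $a=1$ and (a) holds.

Suppose next that $B$ contains one fiber $F$, and that $D$ has a single place $v$ on $F$. One horizontal component, say $B_3$, misses $v$. Its contact with the other place $v'$ is then $D\cdot B_3>a$. By Lem.~\ref{lem:branch}(1) and \eqref{eq:mult}, we have $(D\cdot B_2)_{v'}\le a$. Therefore $(D\cdot B_2)_v\ge D\cdot B_2-a\ge h$. Lem.~\ref{lem:branch}(3) now gives $(a-1)(h-2)\ge(a-1)(h-1)$, so $a=1$. As $D\cdot B_2\ge2$, we are again in case (a).

In the remaining case both places lie on $F$, one on $B_2$ and one on $B_3$. Lem.~\ref{lem:branch}(3) gives \eqref{eq:genusb}, and substituting \eqref{eq:big} yields $h\ge a(a-1)$.
\end{proof}

These inequalities give no upper bound for $h$. To obtain one, let $\Sigma\subset\PP^1$ be the set of points over which $A$ has fewer than $n$ points. The discriminant of $A\to\PP^1$ has degree $A\cdot(A+K_{\FF_e/\PP^1})=(n-1)\eta$, so $|\Sigma|<A^2$. The fibers contained in $B$ do not lie over $\Sigma$, because $B$ is a $3C$-curve.

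\begin{proposition}\label{prop:height}
Put $M=2nA^2$. In case \textup{(a)} we have $h<4A^2$. In case \textup{(b)} we have $a\le M$ and $h<M^2$.
\end{proposition}

\begin{proof}
Let $F$ be the fiber through $p$. Define
\[
(\sigma,\kappa)=\bigl((D\cdot B_i)_p,\ a_i\bigr)\ \text{ in case (a)},\qquad
(\sigma,\kappa)=\Bigl(\min\Bigl\{\frac bm,\frac c{m'}\Bigr\},\ a_2a_3\Bigr)\ \text{ in case (b)}.
\]
We shall prove that $\sigma\le\kappa|\Sigma|$.

Let $\tau\colon T\to\PP^1$ be the smallest connected Galois cover that splits $A$. It is \'etale outside $\Sigma$. On the ruled surface $\FF_e\times_{\PP^1}T$, the pull-back of $A$ is a sum of $n$ sections, which are pairwise disjoint outside $\tau^{-1}(\Sigma)$. Fix $x_0\in T$ over $\pi(F)$. Let $Y_p$, and in case (b) also $Y_q$, be the sections that pass through $p$ and $q$ over $x_0$. Put $E=Y_p$ in case (a), and $E=mY_p+m'Y_q$ in case (b).

Choose two distinct sections $Y,Y'$ among the remaining ones, as follows. In case (a) the choice is arbitrary; it is possible because $n\ge3$. In case (b) we may assume $a_2\ge a_3$. We take $Y$ over $B_2$. We take $Y'$ over $B_2$ if $a_2\ge3$, and over $B_3$ if $a_2=a_3=2$.

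Let $D_T$ be the pull-back of $D$. The divisor $D_T-E$ has degree zero on the generic fiber, so it is the horizontal part of the divisor of a rational function $\varphi$. Identifying $Y$ and $Y'$ with $T$, we set
\[
\Theta=\varphi|_Y\big/\varphi|_{Y'}\in\mathbb C(T)^*.
\]
This function does not depend on the choice of $\varphi$, and
\begin{equation}\label{eq:div}
\operatorname{div}\Theta=(D_T-E)|_Y-(D_T-E)|_{Y'}.
\end{equation}

\begin{claim}
$\Theta$ is not identically $1$.
\end{claim}

\begin{proof}[Proof of the Claim]
In case (a), $\varphi$ has degree one on the generic fiber, so it separates $Y$ from $Y'$.

In case (b), choose $x_1\in T$ over $\pi(F)$ at which $Y$ passes through $p$. Over $x_1$, the divisor $E$ misses $Y$ and $Y'$. If $a_2\ge3$, then $Y'$ passes through a point of $F\cap B_2$ other than $p$, so $\Theta$ has order $b$ at $x_1$ by \eqref{eq:div}. If $a_2=a_3=2$, the order is $b$ or $b-c$. In this situation $b-c=a(h_2-h_3)/2$, which is nonzero because (S3) does not hold.
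\end{proof}

Next we examine $\Theta$ at $x_0$. Let $t$ be a local coordinate on $\PP^1$ at $\pi(F)$, and let $y$ be a fiber coordinate that is finite on $A\cap F$. Up to a function of $t$,
\[
\varphi=\prod_{j=1}^a\frac{y-z_j(t)}{y-y_j(t)}.
\]
Here the $z_j$ are the Puiseux roots of $D$, and $y=y_j(t)$ is the branch of $A$ with $y_j(0)=z_j(0)$. The $m$ roots that belong to a place of type $(m,b)$ are conjugate, so each of them satisfies $\operatorname{ord}_t(z_j-y_j)=b/m$. Thus $\operatorname{ord}_t(z_j-y_j)\ge\sigma$ for every $j$, in both cases. The denominators are units on $Y$ and on $Y'$. Hence $\Theta=1+O(t^\sigma)$, and by the claim $\Theta$ is not constant.

The same expansion holds at every point in the orbit of $x_0$ under the subgroup of the Galois group that fixes the components of $E$. This subgroup has index at most $\kappa$, so the orbit has at least $\deg\tau/\kappa$ points.

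Put $\Sigma'=\Sigma\cup\pi(D\cap B)$. This set contains $\pi(F)$ and has at most $|\Sigma|+2$ elements. By \eqref{eq:div}, the form $d\Theta/\Theta$ is a nonzero section of
\[
\Omega^1_T(\log\tau^{-1}\Sigma')=\tau^*\Omega^1_{\PP^1}(\log\Sigma').
\]
This line bundle has degree at most $|\Sigma|\deg\tau$, and the section vanishes to order at least $\sigma$ at every point of the orbit. Therefore $\sigma\le\kappa|\Sigma|$.

In case (a) we have $\sigma>a_ih/4$, so $h<4|\Sigma|<4A^2$. In case (b) we have $\sigma>\min\{a_2,a_3\}\,h/(2a)$. Thus $a-1\le h/a<2n|\Sigma|<M$, and both bounds follow.
\end{proof}

\begin{theorem}\label{thm:fiber}
The set $\Hyp(B,2)$ is finite and effectively bounded. If $B$ contains two fibers, then $\Hyp(B,2)=\mathcal E(B)$.
\end{theorem}

\begin{proof}
Since $n\ge3$, the hyper-bitangent fibers of $\pi$ lie over $\Sigma$. The only other non-positive curves are $C_0$ if $e\ge1$, and the fibers of the second ruling if $e=0$. A fiber of the second ruling meets all three components, so it can be hyper-bitangent only if it passes through a node.

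For a positive member $D$, record its class, the nodes on it, and the types of its places at these nodes. By Prop.~\ref{prop:height}, the number of possible records is effectively bounded. Suppose that two distinct curves have the same record. By Lem.~\ref{lem:branch}(2) and \eqref{eq:big}, their intersection number is at least $D\cdot B_i>h$ in case (a), and at least $mb+m'c>ah$ in case (b). This is impossible, since it equals $D^2=ah$.

If $B$ contains two fibers, only case (a) occurs, and sections are rational.
\end{proof}

When there is no bisection, a gap principle gives a linear bound.

\begin{theorem}\label{thm:fiberlinear}
Assume that $a_i\ge3$ for every horizontal component. Then $O(|N|)$ members of $\Hyp(B,2)$ are not fibers of $\pi$. The implied constant is absolute.
\end{theorem}

\begin{proof}
By the previous proof it suffices to count positive curves. We sort them into groups. For distinct $D,D^*$ in one group with $h\le h^*$, we estimate $D\cdot D^*$ by Lem.~\ref{lem:branch}(2).

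\smallskip\noindent\textbf{Case 1, two fibers.}
Let $b=D\cdot B_3=(nh+\eta)/2$, and write $b=b_1+b_2$ as in the proof of Prop.~\ref{prop:shapefiber}. If $n\ge6$, group the curves by the node $p$ of that proposition. Then $(h+h^*)/2\ge b/2$. If $n\le5$, divide $[0,1]$ into five equal intervals, and group the curves by their nodes and by the interval containing $b_1/b$. Then
\[
(h+h^*)/2\ge\min\{b_1,b_1^*\}+\min\{b_2,b_2^*\}\ge4b/5.
\]
In both situations there are $O(|N|)$ groups, and $h^*\ge nh/3+\eta/2$. Order a group by increasing $h$. Its $k$-th member has $h\ge(k-1)\eta/2$, so the next one has $h\ge(k-1)n\eta/6$. Since $h<4n\eta$, a group has at most $25$ members.

\smallskip\noindent\textbf{Case 2, one fiber.}
Here $n\le|N|$ and $\eta\le n_{23}\le|N|$, so $h<4|N|^6$ by Prop.~\ref{prop:height}.

Group the curves of kind (a) by their node $p\in F\cap B_i$. Then $(h+h^*)/2\ge D\cdot B_i-1\ge a_ih/2$, so $h^*\ge(a_i-1)h$.

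For curves of kind (b) we have $\min\{b,c\}\ge3h/2+1$, so \eqref{eq:genusb} gives $a\le3$. Assume $a_3\ge a_2$. If $a_3\ge9$, group the curves by $(m,m',q)$. Then $a(h+h^*)/2\ge m'c\ge a_3h/2$, so $h^*\ge(a_3/3-1)h$. If $a_3<9$, group them by $(m,m',p,q)$. Then $a(h+h^*)/2\ge mb+m'c\ge3ah/2$, so $h^*\ge2h$.

Each of these families consists of $O(s)$ groups in which $h^*\ge\max\{2,s/5\}\,h$, where $s\in\{a_2,a_3\}$. So it has $O(s\log|N|/\log s)$ members. This is $O(|N|)$, because $3\le s\le|N|$ and $s/\log s$ is increasing for $s\ge3$.
\end{proof}

\begin{remark}
The fibers must be left out of this count. On $\FF_0$, take a smooth curve $B_3\in|3C_1+kf|$ with $k\ge1$, and two general fibers of $\pi$. Then $|N|=6$. At least $2k$ fibers are tangent to $B_3$, and all of them are hyper-bitangent.
\end{remark}

\section{Curves with Few Places on Arbitrary Surfaces}\label{sec:general}

Let $S$ be a smooth projective surface of Picard number $\rho$. If $P$ is a real divisor class with $P^2>0$, then by the Hodge index theorem
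\[
\langle X,Y\rangle_P=\frac{(X\cdot P)(Y\cdot P)}{P^2}-X\cdot Y
\]
is a positive semidefinite form of rank $\rho-1$ on numerical classes. We may therefore regard classes as vectors in $\mathbb R^{\rho-1}$.

Fix curves $A,A'$ with $A^2,A'^2\ge1$ and $n=A\cdot A'\ge2$. For an integral curve $D$ with $0<D\cdot A\le D\cdot A'$, put
\[
\widehat D=\frac{D}{D\cdot A},\qquad x(D)=\widehat D\cdot A'\ge1.
\]
We call a set of such curves \emph{$\theta$-linked} for $(A,A')$ if any two distinct members satisfy
\[
\widehat D\cdot\widehat D^*\ge\theta\min\{x(D),x(D^*)\}.
\]

\begin{proposition}\label{prop:linked}
\leavevmode
\begin{enumerate}
\item A $\frac45$-linked set has at most $2\rho$ members.
\item Let $0<\theta\le1$ and $n\ge(4/\theta)^{3/2}$. A union of at most $n$ sets, each of which is $\theta$-linked, has at most $48\rho+70000\,\theta^{-3}n$ members.
\end{enumerate}
\end{proposition}

\begin{proof}
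(1) For two curves with $x,x^*>5/4$, we have $\langle\widehat D,\widehat D^*\rangle_A\le1-\frac45\min\{x,x^*\}<0$. For two curves with $1\le x\le x^*\le5/4$, we use $P=A+A'$, which has $P^2\ge6$. We obtain
\[
\langle\widehat D,\widehat D^*\rangle_P\le\tfrac16(1+x)(1+x^*)-\tfrac45x\le\tfrac34x-\tfrac45x<0.
\]
So each of the two ranges contains at most $\rho$ curves.

(2) We may assume that the given sets are disjoint, and we call them groups. Put $\lambda=n^{1/3}$. Divide the curves according to whether $x(D)$ lies in $[1,\lambda)$, $[\lambda,\lambda^2)$, $[\lambda^2,n)$ or $[n,\infty)$. Fix one of these ranges, with left endpoint $X$, and take any $M\geq1$ curves in it.

For the first three ranges let $P=\lambda XA+A'$. Then $P^2\ge2n\lambda X$ and $0<\widehat D\cdot P\le2\lambda X$. For the last range let $P=A$. In all cases
\[
(\widehat D\cdot P)(\widehat D^*\cdot P)/P^2\le2\lambda X/n.
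\]
Put $w_D=\widehat D/\sqrt{\theta X}$ and $\kappa=2\lambda/\theta$. The assumption on $n$ says that $\kappa\le n/2$. Distinct curves intersect non-negatively, so
\[
\langle w_D,w_{D^*}\rangle_P\le
\begin{cases}
\kappa/n&\text{for all }D\ne D^*,\\
\kappa/n-1\le-\frac12&\text{if }D\neq D^*\text{ lie in the same group.}
\end{cases}
\]

Call $w_D$ short if $\langle w_D,w_D\rangle_P\le M/(4n)$. The sum of $k$ short vectors from one group has square norm at most $kM/(4n)-k(k-1)/2$. Hence $k\le M/(2n)+1$. The number $M'$ of vectors that are not short is therefore at least $M/2-n$.

After rescaling these $M'$ vectors to unit length, their inner products are at most $4\kappa/M$. As $M'\le M$, Lem.~\ref{lem:balla} applies with $\Lambda=4\kappa$ and gives $M'\le6\rho+8704\,\theta^{-3}n$. Thus $M\le12\rho+17410\,\theta^{-3}n$. Summing over the four ranges proves the assertion.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main2}]
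The curves disjoint from a given $B_i$ span a negative definite subspace, so their classes are linearly independent. Hence fewer than $r\rho$ curves miss some component, and we discard them.

For the other curves $D\in\Hyp(B,r-1)$, put $d_i=D\cdot B_i>0$. At the cost of a factor $r!$, it suffices to count those with $d_1\le d_2\le\dots\le d_r$. For a place $v$ of $D$ put $s_{v,i}=(D\cdot B_i)_v/d_i$, so that $\sum_vs_{v,i}=1$. The \emph{weight} of $v$ is $\omega_v=s_{v,i}s_{v,j}$ if $v$ lies at a node of $B_i\cap B_j$, and $\omega_v=0$ if $v$ does not lie at a node.

\begin{claim}
$\sum_v\omega_v\ge1$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let each index $i$ independently choose a place, picking $v$ with probability $s_{v,i}$. There are $r$ indices and fewer than $r$ places, so some place is always chosen twice. The probability that $v$ is chosen twice is $\omega_v$.
\end{proof}

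Let $D\ne D^*$ have places $v$ and $v^*$ at the same node of $B_i\cap B_j$, where $i<j$. By Lem.~\ref{lem:branch}(2), the two branches have intersection number at least
\begin{equation}\label{eq:local}
\min\{s_{v,i}s_{v^*,j},\ s_{v^*,i}s_{v,j}\}\cdot\min\{d_id_j^*,\ d_i^*d_j\}.
\end{equation}
Put $\varepsilon=1/(10r)$ and $n_0=(4/\varepsilon^2)^{3/2}=(20r)^3$. Call a pair $i<j$ \emph{large} if $n_{ij}\ge n_0$, and \emph{small} otherwise.

\smallskip\noindent\textbf{Case 1, some place of weight at least $\varepsilon$ lies at a node of a large pair.}
Fix the pair $i<j$. Such a place has $s_{v,i},s_{v,j}\ge\varepsilon$. By \eqref{eq:local}, the curves that have such a place at a given node form an $\varepsilon^2$-linked set for $(B_i,B_j)$. There are $n_{ij}$ nodes. So Prop.~\ref{prop:linked}(2) bounds the number of curves by $48\rho+70000\,\varepsilon^{-6}n_{ij}$.

\smallskip\noindent\textbf{Case 2, there is no such place.}
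By the claim, the places at nodes of small pairs have total weight at least $1-r\varepsilon=9/10$. List these places. For each of them record its node and the two integers $\lfloor s_{v,i}/\varepsilon\rfloor$ and $\lfloor s_{v,j}/\varepsilon\rfloor$. The small pairs have at most $r^2n_0$ nodes altogether, so the number of possible records is effectively bounded in terms of $r$.

Let $D\ne D^*$ have the same record, and match their listed places. For matched places, the first factor in \eqref{eq:local} is at least $\max\{0,\omega_v-\varepsilon\}$. By the ordering of the $d_i$ and of the $d_i^*$, the second factor is at least $\min\{d_1d_2^*,d_1^*d_2\}$. Summing over the matched places, we get
\[
D\cdot D^*\ge\bigl(\tfrac9{10}-r\varepsilon\bigr)\min\{d_1d_2^*,d_1^*d_2\}=\tfrac45\min\{d_1d_2^*,d_1^*d_2\}.
\]
So the curves with a given record form a $\frac45$-linked set for $(B_1,B_2)$. By Prop.~\ref{prop:linked}(1), there are at most $2\rho$ of them.

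Summing over the large pairs and over the records completes the proof.
\end{proof}

\begin{example}\label{ex:linear}
Let $B$ consist of $r$ general members of $|C_1+kf|$ on $\FF_0$, with $k\ge1$. Then $|N|=kr(r-1)$. A fiber of $\pi$ through a node has at most $r-1$ places on $B$, and it contains at most $r/2$ nodes. Blowing up $\rho-2$ general points adds $\rho-2$ curves disjoint from $B$. On the resulting surface,
\[
|\Hyp(B,r-1)|\ge\rho-2+2|N|/r.
\]
So linear growth in both $\rho$ and $|N|$ is necessary. The set $\Hyp(B,r)$ contains the general fiber, so $r-1$ cannot be replaced by $r$.
\end{example}

\section{The Special Configurations}\label{sec:special}

We end with the examples announced after Thm.~\ref{main1}. They rely on two constructions.

\begin{lemma}\label{lem:tangent}
Let $D\subset\FF_e$ be a smooth irreducible curve with $D^2\ge0$, and let $q\in D$. Let $L$ be a class such that $L^2>0$, $L-D$ is nef, and $L|_D\sim(L\cdot D)q$. Then $|L|$ contains a smooth irreducible curve that meets $D$ only at $q$. Away from $q$, this curve can be chosen transverse to any given curve and disjoint from any given finite set.
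\end{lemma}

\begin{proof}
Consider the sections of $L$ whose restriction to $D$ is zero or has divisor $(L\cdot D)q$. Since $H^1(L-D)=0$ and $L-D$ is base point free, they form a linear system whose only base point is $q$. Some member of the form $D+G$ is smooth at $q$. Bertini's theorem gives smoothness and transversality. A member is connected because $L$ is nef and big.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $B$ be a reduced curve on a smooth projective rational surface. Let $D$ be a smooth rational curve with $D^2>0$ that meets $B$ in two points, both smooth on $B$. Then $\Hyp(B,2)$ is infinite.
\end{lemma}

\begin{proof}
The system $|D|$ is base point free, and its large multiples define a birational morphism that is an isomorphism near $D$. So for $j\gg0$ some $G\in|jD-B|$ misses $D\cap B$. A general member of the pencil spanned by $jD$ and $B+G$ meets $B$ only in $D\cap B$, and it is smooth there. Its components are therefore hyper-bitangent, and they sweep out a dense subset of the surface.
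\end{proof}

\begin{example}[Configuration (S1)]\label{ex:S1}
Let $e\ge1$ and $B_1=C_0$, and let $D\in|C_1|$ be smooth. Prescribe for each of $B_2$ and $B_3$ either the fiber class or the class of any positive curve. By Lem.~\ref{lem:tangent}, there is a simple normal crossing curve $B$ with these classes such that $B_2$ and $B_3$ each meet $D$ in one point, the two points being distinct. By Lem.~\ref{lem:pencil}, $\Hyp(B,2)$ is infinite. So finiteness can fail for every triple of classes of type (S1).
\end{example}

\begin{example}[Configuration (S2)]\label{ex:S2}
Let $B_1$ be a fiber, let $B_2$ be a section with $B_2^2=s\ge0$, and put $\{p\}=B_1\cap B_2$. By Lem.~\ref{lem:tangent}, there is a section $D\in|B_2+f|$ that meets $B_2$ only at $p$. The contact is $s+1$, and $D^2=s+2$. Take any class $L$ with $L-D$ nef. By the same lemma, there is a smooth $B_3\in|L|$ that meets $D$ only at a point $q\ne p$ and makes $B$ a $3C$-curve. For $L$ large enough, $K_{\FF_e}+B$ is big.

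Blow up $s+1$ times to separate $D$ from $B_2$. The strict transform of $D$ has self-intersection one, and it meets the reduced preimage of $B$ in two smooth points. By Lem.~\ref{lem:pencil}, $\Hyp(B,2)$ is infinite.
\end{example}

\begin{example}[Configuration (S3)]\label{ex:S3}
Consider the affine conics
\[
B_2\colon\ (y-3x)(y+x)=1,\qquad B_3\colon\ (y+3x)(y-x)=1.
\]
They meet transversally in four points, and they have four distinct points at infinity. Blow up $[0:1:0]$, which lies on neither conic, and let $B_1$ be the strict transform of the line at infinity. This gives a $3C$-curve of type (S3) on $\FF_1$, with $K_{\FF_1}+B\sim2C_1$.

The polynomial $g=2y^2-2x^2-1$ restricts to the unit $(y+x)^2$ on $B_2$ and to the unit $(y-x)^2$ on $B_3$. The equation $(y^2-3x^2-1)^2-4x^2y^2$ of $B_2\cup B_3$ is monic and quadratic in $y^2$. Dividing $g^k$ by it leaves a remainder
\[
g_k=P_k(x)+Q_k(x)y^2,
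\]
which has no zero on the affine conics. No factor of $g_k$ depends on $x$ alone, because every vertical line meets $B_2$ in the affine plane. So $g_k$ has at most two irreducible factors. The $g_k$ are pairwise non-proportional, hence infinitely many distinct factors occur. Each of them defines a curve $D$ with $D\cdot B_1\le2$ that meets $B$ only on $B_1$. Thus $\Hyp(B,2)$ is infinite.
\end{example}

Chen \cite[Ex.~4.10]{Chen} found an elliptic hyper-bitangent curve for a boundary that contains both a fiber and the negative section. Our last example shows that a single fiber suffices, even when $B$ is not special.

\begin{example}\label{ex:elliptic}
On $\FF_2$, let $D\in|2C_1|$ be the elliptic curve $y^2=x^4+1$, and let $B_1$ be the fiber $x=\infty$. They meet transversally in two points $p$ and $q$. The sections $y=\pm x^2$ cut out $4p$ and $4q$ on $D$. By Lem.~\ref{lem:tangent}, there are smooth curves $B_2,B_3\in|3C_1|$ that meet $D$ only at $p$ and only at $q$, respectively. At these points they are tangent to $D$, hence transverse to $B_1$. For a general choice, $B$ is a non-special $3C$-curve with $K_{\FF_2}+B$ big, and $D\in\Hyp(B,2)\setminus\mathcal E(B)$.
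\end{example}

\begin{thebibliography}{99}

\bibitem{Balla} I.~Balla, \emph{Small codes}, arXiv:2305.19047.

\bibitem{BS} E.~Bombieri and W.~M.~Schmidt, \emph{On Thue's equation}, Invent. Math. \textbf{88} (1987), 69--81.

\bibitem{CT} L.~Caporaso and A.~Turchet, \emph{Hypertangency of plane curves and the algebraic exceptional set}, arXiv preprint, 2024.

\bibitem{Chen} W.~Chen, \emph{Algebraic exceptional set of a three-component curve on Hirzebruch surfaces}, arXiv:2507.13280.

\bibitem{CZ08} P.~Corvaja and U.~Zannier, \emph{Some cases of Vojta's conjecture on integral points over function fields}, J. Algebraic Geom. \textbf{17} (2008), 295--333.

\bibitem{CZ13} P.~Corvaja and U.~Zannier, \emph{Algebraic hyperbolicity of ramified covers of $\mathbb G_m^2$ (and integral points on affine subsets of $\mathbb P_2$)}, J. Differential Geom. \textbf{93} (2013), 355--377.

\bibitem{GHX} B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

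\bibitem{Har} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Lang} S.~Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. \textbf{14} (1986), 159--205.

\bibitem{Mason} R.~C.~Mason, \emph{Diophantine Equations over Function Fields}, London Math. Soc. Lecture Note Series 96, Cambridge University Press, 1984.

\bibitem{Mumford} D.~Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965), 1007--1016.

\bibitem{Xie} J.~Xie, \emph{Intersection of valuation rings in $k[x,y]$}, arXiv:1403.6052.

\end{thebibliography}

\end{document}
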